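\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cS{\mathcal S}
\def\cO{\mathcal O}
\def\la{\lambda}
\def\ii{{\rm i}}

\begin{document}
\title{An effective periodicity criterion for finite-gap potentials and transcendence of isoperiodic deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of recognizing the periodic finite-gap potentials among the quasi-periodic ones, in every genus, for all spectra whose band edges are algebraic numbers. Such a spectrum is periodic if and only if one matrix from an explicit finite list of Hankel matrices drops rank. The list comes from an integrality theorem of Nagell--Lutz type whose constants do not depend on the genus. For example, a non-constant periodic potential with integer band edges has least period $\pi/{\rm agm}(\sqrt A,\sqrt B)$ with integers $0<A<B$. The periodic potentials found in this way are all elliptic. We show that algebraic conditions cannot give more: every non-trivial algebraic family of periodic spectra is elliptic, and isoperiodic families contain no non-trivial algebraic curves. Moreover, the isoperiodic family of any Hill curve is Zariski dense. For a given period, Hill curves with algebraic branch points are either absent or dense, and we determine which case occurs. The criterion applies to spatial periodicity for the Korteweg--de Vries equation and for the sine-Gordon equation in light-cone variables.
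\end{abstract}

\tableofcontents

\section{Introduction}

Every set of the form
\begin{equation}\label{spectrum}
[\la_0,\la_1]\cup[\la_2,\la_3]\cup\dots\cup[\la_{2g},\infty),\qquad \la_0<\dots<\la_{2g},
\end{equation}
is the spectrum of a Schr\"odinger operator $-\partial_x^2+v(x)$ whose potential is expressed through the theta function of a hyperelliptic curve \cite{DMN,IM}. In general $v$ is only quasi-periodic. It is periodic when $g$ Abelian integrals are commensurable, and the curve is then called a {\it Hill curve}. The problem of making this condition effective is as old as the finite-gap method. Dragovi\'c and Shramchenko \cite{DS} recall that it is still unsolved, and it motivates their work.

Three approaches are known. Marchenko and Ostrovskii \cite{MO} parametrize all periodic spectra by conformal maps onto comb regions, see also \cite{Mei,MM,MM2}. Grinevich and Schmidt \cite{GS}, and then Dragovi\'c and Shramchenko \cite{DS}, derive differential equations for the {\it isoperiodic deformations}, which produce new Hill curves from a known one. Finally, the theory of elliptic solitons \cite{Kr,TV} constructs the doubly periodic potentials by algebraic means; double periodicity is in general a stronger condition than periodicity, see \cite{BES}. None of these gives a procedure to decide whether a given set, such as
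$$[0,1]\cup[2,3]\cup[4,\infty)\qquad\text{or}\qquad[0,200]\cup[245,320]\cup[392,\infty),$$
is the spectrum of a periodic potential. Numerical integration can neither prove nor disprove that a ratio of two integrals is rational.

In this paper we solve the problem for all spectra with algebraic, possibly complex, band edges. {\it Such a spectrum is periodic if and only if one matrix from an explicit finite list of Hankel matrices drops rank, and the list then gives all the periods} (Theorem \ref{thm_main}). This is a counterpart of Cayley's condition for Poncelet polygons \cite{GH}. The period does not have to be known in advance. The first set above turns out not to be periodic, and the second is periodic.

The first step, that a periodic potential with algebraic band edges is elliptic, is a direct application of the Schneider--Lang theorem. Transcendence theory was used in a similar spirit for monopole curves by Braden \cite{Br}. This step gives no information on the elliptic curve or on the number of poles of the potential. Together with the computability of endomorphism rings of Jacobians it yields only a search with no stated bound, see Remark \ref{rem_other}. Our main arithmetic result, Theorem \ref{thm_NL}, bounds the denominators and the size of the Weierstrass invariants, and also the number of poles, {\it independently of the genus}. Here is one consequence, where ${\rm agm}$ denotes the arithmetic-geometric mean. {\it If a non-constant periodic potential has integer band edges, then its least period equals $\pi/{\rm agm}(\sqrt A,\sqrt B)$ with integers $0<A<B$. In particular it is at most the lemniscate constant $2.622\ldots$, and this bound is attained.} For integer edges our test takes time polynomial in $\la_{2g}-\la_0$.

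We give no test for an individual spectrum with transcendental band edges. Instead we determine how far algebraic conditions can go. {\it A system of polynomial equations and inequalities which guarantees periodicity has only elliptic solutions, with finitely many exceptions up to affine changes of $\la$} (Corollary \ref{cor_semi}). In the same direction, although the equations of \cite{DS} have rational coefficients, {\it an isoperiodic family contains no algebraic curve other than translations of the spectrum, and the band edges satisfy no polynomial relation on the isoperiodic family of a Hill curve} (Theorems \ref{thm_nocurve} and \ref{thm_dense}).

The paper is organized as follows. Section \ref{sect_back} contains the background on finite-gap potentials. In Section \ref{sect_lattice} we estimate the lattice of periods, first over $\C$ and then $p$-adically. Section \ref{sect_crit} gives the criterion, its form for integer edges, and a second criterion in terms of congruences. Section \ref{sect_iso} treats algebraic families and isoperiodic deformations. In Section \ref{sect_given} we fix the period. Section \ref{sect_pde} contains the applications to the KdV and sine-Gordon equations.

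\section{Finite-gap potentials and their periods}\label{sect_back}

\subsection{Hyperelliptic curves and Abelian differentials}

Let $g\ge1$ and let $\cS\subset\C^{2g+1}$ be the set of points $\Lambda=(\la_0,\dots,\la_{2g})$ with distinct coordinates. With $\Lambda$ we associate the compact Riemann surface $\cC=\cC_\Lambda$ of the curve
$$\mu^2=-f(\la),\qquad f(\la)=\prod_{j=0}^{2g}(\la-\la_j).$$
For a polynomial $h$ put $\omega_h=-h(\la)\,d\la/(2\mu)$. At the point at infinity $P_\infty$ we use the local parameter $\zeta$ with $\la=-\zeta^{-2}$, its sign being fixed by $\omega_{\la^{g-1}}=(1+O(\zeta^2))\,d\zeta$.

From now on $h$ denotes a polynomial of degree at most $g-1$, and $q$ a polynomial of degree at most $g$. Their coefficients of $\la^{g-1}$ and $\la^g$, respectively, are $h_{g-1}$ and $q_g$. The $\omega_h$ are the holomorphic differentials. The differential $\omega_q$ is holomorphic outside $P_\infty$, where its principal part is $d(q_g/\zeta)$.

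Let $\langle\cdot,\cdot\rangle$ be the intersection form on $H^1(\cC,\C)$. For differentials of the second kind it is given by the Riemann bilinear relation
\begin{equation}\label{bilinear}
\langle\alpha,\beta\rangle=2\pi\ii\sum{\rm res}\Big(\beta\int\alpha\Big),\qquad\text{so that}\qquad\langle\omega_q,\omega_h\rangle=2\pi\ii\,q_gh_{g-1}.
\end{equation}

The Jacobian $J$ is the quotient of the dual of the space of holomorphic differentials by $H_1(\cC,\Z)$. Let $U$ be the functional $U(\omega_h)=h_{g-1}$. Our main object is the {\it group of periods}
$$\Pi=\Pi(\Lambda)=\{T\in\C\;|\;TU\in H_1(\cC,\Z)\}.$$
It is a discrete subgroup of $\C$. We call $\Lambda$ {\it periodic} if $\Pi\neq0$, and {\it elliptic} if $\Pi$ has rank two. The affine change $\la\mapsto c^2\la+\beta$ replaces $\Pi$ by $\Pi/c$.

\begin{lemma}\label{lemma_class}
The map $q\mapsto[\omega_q]\in H^1(\cC,\C)$ is injective. A class $\chi$ has the form $[\omega_q]$ with $q_g=T$ if and only if
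\begin{equation}\label{chi}
\langle\chi,\omega_h\rangle=2\pi\ii\,Th_{g-1}\quad\text{for all }h.
\end{equation}
In particular, $T\in\Pi$ if and only if some $\omega_q$ with $q_g=T$ has all its periods in $2\pi\ii\Z$. In this case $[\omega_q]/2\pi\ii$ is Poincar\'e dual to the cycle $TU$.
\end{lemma}
{\it Proof.} Injectivity holds because $\cC$ has no function with a single simple pole. By \eqref{bilinear}, the classes $[\omega_q]$ with $q_g=T$ satisfy \eqref{chi}. These classes form an affine space of dimension $g$, and so do the solutions of \eqref{chi}. Finally, \eqref{chi} has a solution in $H^1(\cC,2\pi\ii\Z)$ exactly when the functional $TU$ is integration over an integral cycle. $\Box$

\subsection{The potentials}\label{sect_pot}

We use the model of Jacobi and Mumford \cite[Ch.~IIIa]{Mu}. Consider polynomials in $\la$,
$$F=\la^g+F_1\la^{g-1}+\dots,\qquad H=\la^{g+1}+H_1\la^g+\dots,\qquad \deg G\le g-1,$$
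such that $FH-G^2=f$. Let $\gamma_k$ be the roots of $F$. The divisor $\sum_k(\gamma_k,G(\gamma_k))-gP_\infty$ identifies the variety of such triples with $J\setminus\Theta$, where $\Theta$ is the theta divisor. The constant vector field $U$ becomes
\begin{equation}\label{flow}
F'=2G,\qquad G'=H+(v-\la)F,\qquad H'=2(v-\la)G,\qquad v=F_1-H_1.
\end{equation}
The functions $v(x)$ obtained from solutions of \eqref{flow} are the {\it finite-gap potentials with band edges $\Lambda$}. They are given by the Its--Matveev formula
\begin{equation}\label{IM}
v(x)=-2\partial_x^2\log\theta(xU+z_0)+{\rm const}.
\end{equation}

Eliminating $G$ and $H$, we get
\begin{equation}\label{quad}
(\la-v)F^2+\tfrac12FF''-\tfrac14F'^2=f.
\end{equation}
For an arbitrary function $v$, equation \eqref{quad} has a unique formal solution $F=\sum_{k\ge0}F_k[v]\la^{g-k}$ with $F_0=1$. By induction, $F_k[v]$ is a linear combination of monomials $\prod_iv^{(d_i)}$ with $\sum_i(d_i+2)\le2k$, and it contains $v^{(2k-2)}$ with a non-zero coefficient. Our potentials therefore satisfy the Novikov equation
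\begin{equation}\label{Nov}
F_{g+1}[v]=0,
\end{equation}
which expresses $v^{(2g)}$ as a polynomial in lower derivatives. We also see that $v$ determines $F$, $G$ and $H$. Hence {\it the group of complex periods of every potential with band edges $\Lambda$ is $\Pi(\Lambda)$}.

We denote by $v_0$ the potential with the initial data
\begin{equation}\label{init}
F|_{x=0}=\prod_{j=1}^g(\la-\la_{2j}),\qquad G|_{x=0}=0,\qquad H|_{x=0}=(\la-\la_0)\prod_{j=1}^g(\la-\la_{2j-1}).
\end{equation}
It is even, since \eqref{flow} is invariant under $(x,G)\mapsto(-x,-G)$. Its derivatives at $x=0$ are polynomials in the $\la_j$ with integer coefficients.

\subsection{Hill curves and elliptic potentials}

Every real continuous periodic potential with the spectrum \eqref{spectrum} is one of the potentials of Section \ref{sect_pot}, see \cite{DMN,IM,MM}. Conversely, $v_0$ is real and smooth on $\R$ and has this spectrum. Thus, for real $\la_0<\dots<\la_{2g}$, the curve $\cC$ is a Hill curve with the period $T>0$ exactly when $T\in\Pi$.

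If $\Lambda$ is elliptic, then $x\mapsto xU$ embeds the elliptic curve $E=\C/\Pi$ in $J$. Its {\it degree} $n=\Theta\cdot E$ is the absolute value of the intersection index of the cycles $T_1U$ and $T_2U$, where $T_1,T_2$ is a basis of $\Pi$. By \eqref{IM}, the potentials are elliptic functions of order at most $2n$.

For $AB(A-B)\ne0$, we denote by $\Pi_{A,B}$ the lattice whose Weierstrass function satisfies
$$\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad e_1-e_2=A,\quad e_1-e_3=B.$$

\section{The lattice of periods}\label{sect_lattice}

\subsection{Algebraic branch points}

We recall the Schneider--Lang theorem \cite[Ch.~III]{La}. Let $K$ be a number field and let $y_1,\dots,y_m$ be meromorphic functions on $\C$ of finite order. Assume that the ring $K[y_1,\dots,y_m]$ is closed under differentiation and has transcendence degree at least two. Then there are only finitely many points at which all the $y_i$ take values in $K$.

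\begin{lemma}\label{lemma_SL}
Let $\Lambda$ be periodic, with all $\la_j$ in a number field $K\subset\C$. Then $\Lambda$ is elliptic. The curve $E\subset J$, its differential $dx$ and the numbers $e_1,e_2,e_3$ are defined over $K$.
\end{lemma}
{\it Proof.} Take for $y_i$ the coefficients of the solution of \eqref{flow}, \eqref{init}. They are restrictions of Abelian functions to a line, so their order is finite. They take values in $K$ at all points of $\Pi$. By the Schneider--Lang theorem, the trajectory lies on an algebraic curve. Thus the Zariski closure $E$ of the image of $\C U$ in $J$ is a connected algebraic subgroup of dimension one, and $\Pi$ has rank two.

An abelian subvariety is determined by its tangent space. Since $U$ is defined over $K$, so are $E$, the differential $dx$ dual to $U$, and the function $\wp$. The points of order two of $J$ are sums of the classes $(\la_j,0)-P_\infty$. They are therefore $K$-rational, and $e_i\in K$. $\Box$

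\subsection{The size of the lattice}

The next lemma rests on a version of the classical area theorem.

\begin{lemma}\label{lemma_arch}
Let $\Pi(\Lambda)=\Pi_{A,B}$, and let all the $\la_j$ lie in a closed disc of radius $\delta$. Then
$$|A|,|B|\le40\,\delta,\qquad n\le\pi\delta\,|AB(A-B)|^{-1/3}.$$
\end{lemma}
{\it Proof.} After an affine change, the disc is $|\la|\le1$. Then $\zeta$ identifies the part of $\cC$ over $|\la|>1$ with the unit disc. For $T\in\Pi$, let
$$\Phi=\frac T\zeta+\sum_{k\ge1}\phi_k(T)\zeta^k$$
be the primitive of the differential given by Lemma \ref{lemma_class}. It depends additively on $T$. The function $e^\Phi$ is single-valued and holomorphic on $\cC\setminus P_\infty$, and ${\rm Re}\,\Phi$ is single-valued and harmonic there. By Green's formula, the Dirichlet integral of ${\rm Re}\,\Phi$ over the complement of the disc $|\zeta|<r$ equals
$$\pi\Big(|T|^2r^{-2}-\sum_kk|\phi_k|^2r^{2k}\Big).$$
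It is non-negative, and letting $r\to1$ we obtain
\begin{equation}\label{area}
\sum_{k\ge1}k|\phi_k(T)|^2\le|T|^2.
\end{equation}

We claim that $|T|>2/3$ if $T\ne0$. On the circle $|\zeta|=0.8$, inequality \eqref{area} and the Cauchy--Schwarz inequality give
$$|\Phi|\le|T|\big(1.25+\sqrt{-\log0.36}\,\big)<2.27\,|T|.$$
If $|T|\le2/3$, this is less than $\pi/2$. Then ${\rm Re}\,e^\Phi>0$ on the circle and, by the minimum principle, on the whole complement of the disc $|\zeta|<0.8$. Thus $\Phi$ is single-valued, which contradicts the injectivity in Lemma \ref{lemma_class}.

Next, by additivity, $\phi_1(T)=\alpha T+\beta\bar T$ for some constants $\alpha,\beta$. The inequality $|\alpha T+\beta\bar T|\le|T|$ holds on $\Pi$ by \eqref{area}. It therefore holds on $\C$, and $|\beta|\le1$. Apply \eqref{bilinear} to the two differentials corresponding to a basis $T_1,T_2$ of $\Pi$. This gives
\begin{equation}\label{narea}
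2\pi n=|T_1\phi_1(T_2)-T_2\phi_1(T_1)|=2|\beta|\,{\rm Area}(\C/\Pi)\le2\,{\rm Area}(\C/\Pi).
\end{equation}

Choose the basis so that $\tau=T_2/T_1$ has imaginary part $y\ge\sqrt3/2$. Up to order and signs, the numbers $A$, $B$, $A-B$ are $(\pi/T_1)^2\theta_k^4$, where $\theta_2,\theta_3,\theta_4$ are the Jacobi theta constants. Since $e^{-\pi y}<0.066$, their series give $|\theta_k|^4<1.65$. Hence $|A|,|B|<1.65\,\pi^2\cdot9/4<40$. Finally, the product formula for $\theta_2\theta_3\theta_4$ gives
$${\rm Area}(\C/\Pi)^3\,|AB(A-B)|=16\pi^6y^3e^{-\pi y}\prod_{k\ge1}|1-e^{2\pi\ii k\tau}|^{12}<\pi^6,$$
because $y^3e^{-\pi y}<0.044$ and the product is less than $1.06$. With \eqref{narea}, this proves the bound for $n$. $\Box$

\subsection{The denominators}

Let $\Lambda$ and $K$ be as in Lemma \ref{lemma_SL}. Fix an absolute value on $K$ with $|p|=1/p$ for a prime $p$. We work over a sufficiently large finite extension $L$ of the completion of $K$, with ring of integers $\cO$. Put
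$$r_2=1,\qquad r_p=p^{-1/(p-1)}\quad\text{for odd }p.$$
Note that $r_2$ is twice the radius of convergence of the $2$-adic exponential series. This gain, which comes from the hyperelliptic involution, is what removes all denominators when $K=\Q$.

\begin{lemma}\label{lemma_exp}
If all the $\la_j$ belong to $\cO$, then the formal one-parameter subgroup $x\mapsto\exp(xU)$ of $J$ converges to an analytic map of the disc $|x|<r_p$ to $J$.
\end{lemma}
{\it Proof.} Consider the projective model of $\cC$ over $\cO$ glued from the charts
$$\mu^2=-f(\la)\qquad\text{and}\qquad\nu^2=-t\prod_j(1-\la_jt),\qquad t=1/\la,\quad\nu=\mu t^{g+1}.$$
It is flat, and its fibres are geometrically integral because $f$ is monic of odd degree. This includes the case $p=2$. Thus its ${\rm Pic}^0$ is a smooth separated group scheme over $\cO$ with generic fibre $J$, see \cite[8.2, 8.4]{BLR}. The formal completion of ${\rm Pic}^0$ along the unit section has the coordinate ring $\cO[[z_1,\dots,z_g]]$, and the polydisc $|z_i|<1$ is an open analytic subgroup of $J$.

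Shrink the second chart by inverting $\prod_j(1-\la_jt)$. The two charts still cover the model, and $\nu$ is invertible on their intersection. For a series $S(X)\in1+X\cO[[X]]$ and any $m$, the transition function $S(x/\nu)$ defines a line bundle over $\cO[x]/(x^m)$ which is trivial at $x=0$. As $m\to\infty$ we obtain series $z_i(x)\in x\cO[[x]]$. They define an analytic map of the disc $|x|<1$ to $J$.

The same construction over $L$, with $S(X)=e^X$, gives a formal one-parameter subgroup. Its tangent vector is the class of $1/\nu$ in $H^1(\cC,\cO_\cC)$. Since $\nu=\pm\zeta+O(\zeta^3)$, Serre duality identifies this class with $\pm U$. The sign is irrelevant for convergence.

For odd $p$, choose $\varpi\in L$ with $\varpi^{p-1}=p$. The series $S(X)=e^{\varpi X}$ has coefficients in $\cO$ and $|\varpi|=r_p$, so the lemma follows.

For $p=2$, write $e^X=(1+\tanh X)\cosh X$. The coefficients of $\cosh(x/\nu)$ are functions of $\nu^2$, hence of $t$. Thus the corresponding line bundle is pulled back from an infinitesimal deformation of the trivial bundle on the projective line, and so it is trivial. We may therefore replace $e^X$ by
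$$1+\tanh X=1+\sum_{m\ge1}\frac{4^m(4^m-1)B_{2m}}{(2m)!}X^{2m-1},$$
where $B_{2m}$ are the Bernoulli numbers. By the von Staudt--Clausen theorem ${\rm ord}_2B_{2m}=-1$, while ${\rm ord}_2(2m)!\le2m-1$. Hence this series has coefficients in $\cO$. $\Box$

\begin{lemma}\label{lemma_padic}
Put $\delta_p=\max|\la_i-\la_j|$ and $\varepsilon=\max|e_i-e_j|$. Then $\varepsilon\le\delta_p$ for $p=2$, and $\varepsilon<p^{2/(p-1)}\delta_p$ for odd $p$.
\end{lemma}
{\it Proof.} After an affine change defined over $L$, we may assume that $\la_0=0$ and $\delta_p=1$. Let $\psi$ be the map of Lemma \ref{lemma_exp}. It is a homomorphism with values in $E$, since this is true formally. If $\psi(x)=0$, then $\psi(p^mx)=0$ for all $m$. As $p^mx\to0$ and $\psi$ is injective near zero, we get $x=0$. Thus $\psi$ is injective over the algebraic closure of $L$, and its image contains no non-zero torsion point.

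Consequently, for any torsion point $Q\ne0$ of $E$, the function
$$x^2\big(\wp(\psi(x))-\wp(Q)\big)=1-\wp(Q)x^2+\dots$$
has neither zeros nor poles in the disc $|x|<r_p$. Its Newton polygon then gives
\begin{equation}\label{torsion}
|\wp(Q)|\le r_p^{-2}.
\end{equation}
Taking the points of order two, we get $|e_i|\le r_p^{-2}$. This settles the case $p=2$.

Let $p$ be odd. Choose $c$ with $|c|=\varepsilon$ and put $X=(\wp-e_1)/c$. The curve $E$ takes the form $Y^2=X(X+A/c)(X+B/c)$, whose reduction is smooth or nodal. Its formal group therefore has finite height and contains a point $Q$ of order $p$. For this point $|X(Q)|>1$, so that $\varepsilon<|\wp(Q)-e_1|\le r_p^{-2}$ by \eqref{torsion}. $\Box$

\medskip
We can now prove the analogue of the Nagell--Lutz theorem. Algebraic band edges become algebraic integers after multiplication by a positive integer, so its hypothesis is no restriction.

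\begin{theorem}\label{thm_NL}
Let $K\subset\C$ be a number field of degree $d$, and let $D$ be the product of the odd primes less than $2d$. Let $\la_0,\dots,\la_{2g}$ be distinct integers of $K$. Assume that their images under each embedding $K\to\C$ lie in a closed disc of radius $\delta$. If $\Lambda$ is periodic, then $\Pi(\Lambda)=\Pi_{A,B}$, where
\begin{equation}\label{list}
A,B\in D^{-1}\cO_K,\qquad AB(A-B)\ne0,\qquad|\sigma A|,|\sigma B|\le40\,\delta\ \text{ for all }\sigma:K\to\C.
\end{equation}
Moreover, the degree satisfies $n\le\pi\delta\,|AB(A-B)|^{-1/3}$.
\end{theorem}
{\it Proof.} By Lemma \ref{lemma_SL}, $\Pi=\Pi_{A,B}$ with $A,B\in K$. Conjugating the inclusion $E\subset J$ by $\sigma$, we see that $\Pi(\sigma\Lambda)=\Pi_{\sigma A,\sigma B}$. Thus Lemma \ref{lemma_arch} gives the bounds for $\sigma A$, $\sigma B$ and $n$.

For the denominators, apply Lemma \ref{lemma_padic} with $\delta_p\le1$. Above $2$ we get $\varepsilon\le1$, and above an odd prime we get $\varepsilon<p$. If $p>2d$, then $\varepsilon<p^{1/d}$. The absolute value of an element of $K$ is an integer power of $p^{1/e}$, where $e\le d$ is the ramification index. Hence $\varepsilon\le1$ in this case. $\Box$

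\section{The periodicity criterion}\label{sect_crit}

\subsection{Conditions of Cayley type}

For the lattice $\Pi_{A,B}$, the function $s=1/(\wp-e_1)=x^2+\dots$ is the solution of
\begin{equation}\label{s}
s''=2+4(A+B)s+6ABs^2,\qquad s(0)=s'(0)=0.
\end{equation}
Let us expand the even potential $v_0$ in powers of $s$:
$$v_0(x)=\sum_{k\ge0}c_k\,s(x)^k.$$
The $c_k$ are polynomials in $\la_0,\dots,\la_{2g},A,B$ with rational coefficients, computed recursively from \eqref{flow}, \eqref{init} and \eqref{s}. Introduce the Hankel matrix
$$\mathcal H_N(A,B)=\begin{pmatrix}c_1&c_2&\dots&c_{N+1}\\ c_2&c_3&\dots&c_{N+2}\\ \vdots&\vdots&&\vdots\\ c_M&c_{M+1}&\dots&c_{M+N}\end{pmatrix},\qquad M=(2g+1)(N+1).$$

\begin{lemma}\label{lemma_Hankel}
Let $\Lambda\in\cS$ be arbitrary. If $\Pi(\Lambda)=\Pi_{A,B}$ and $n\le N$, then ${\rm rank}\,\mathcal H_N(A,B)\le N$. Conversely, if ${\rm rank}\,\mathcal H_N(A,B)\le N$ for some $N$, then $\Pi_{A,B}\subset\Pi(\Lambda)$.
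\end{lemma}
{\it Proof.} The rank condition says that there are polynomials $P$ and $Q\ne0$ of degree at most $N$ such that
\begin{equation}\label{pade}
Q(s)v_0-P(s)=O(s^{M+N+1}).
\end{equation}
An even elliptic function of order at most $2N$ is a rational function of $s$ of degree at most $N$. This proves the first statement.

Assume \eqref{pade} and put $w=P(s)/Q(s)$. This is an elliptic function of order at most $2N$, and $w-v_0=O(x^{2M+2})$. At a pole of $w$ of order $m$, a monomial $\prod_iw^{(d_i)}$ of $F_{g+1}[w]$ has a pole of order
$$\sum_i(m+d_i)\le m\sum_i(1+d_i)\le m(2g+1).$$
Thus the elliptic function $F_{g+1}[w]$ has at most $2N(2g+1)$ poles, counted with multiplicity. On the other hand, $F_{g+1}[v_0]=0$, so $F_{g+1}[w]$ vanishes at $x=0$ to order at least $2M+2-2g>2N(2g+1)$. Hence it vanishes identically. Now $w$ and $v_0$ solve \eqref{Nov} with the same Cauchy data, and so $v_0=w$. $\Box$

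\begin{theorem}\label{thm_main}
Let $K$, $\Lambda$ and $\delta$ be as in Theorem \ref{thm_NL}. For each of the finitely many pairs $(A,B)$ satisfying \eqref{list}, fix an integer $N\ge\pi\delta\,|AB(A-B)|^{-1/3}$. Then the finite-gap potentials with band edges $\Lambda$ are periodic if and only if
\begin{equation}\label{cayley}
{\rm rank}\,\mathcal H_N(A,B)\le N
\end{equation}
for at least one of these pairs. In this case, one of the lattices $\Pi_{A,B}$ satisfying \eqref{cayley} contains all the others, and it is the group of all periods of the potentials.
\end{theorem}
{\it Proof.} By Lemma \ref{lemma_Hankel}, each lattice satisfying \eqref{cayley} is contained in $\Pi$. If $\Pi\ne0$, then $\Pi$ is itself one of these lattices, by Theorem \ref{thm_NL} and Lemma \ref{lemma_Hankel}. $\Box$

\medskip
If $f$ has real coefficients, then $\Pi$ is invariant under complex conjugation, so a lattice $\Pi$ contains real periods. Thus for real algebraic band edges Theorem \ref{thm_main} characterizes the Hill curves.

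\subsection{Integer band edges}

\begin{corollary}\label{cor_int}
Let $v$ be a real continuous non-constant periodic potential such that all endpoints of the spectrum of $-\partial_x^2+v$ are integers. Then the spectrum has the form \eqref{spectrum}. Put $R=\la_{2g}-\la_0$. The potential is an elliptic function of order at most $4R$, and its least positive period is
\begin{equation}\label{agm}
T=\frac{\pi}{{\rm agm}(\sqrt A,\sqrt B)},\qquad A,B\in\Z,\quad0<A<B\le20R.
\end{equation}
In particular $T\le\pi/{\rm agm}(1,\sqrt2)=2.622\ldots$, and equality holds for the spectrum $[0,1]\cup[2,\infty)$.

Whether a set \eqref{spectrum} with integer endpoints in $[0,R]$ is the spectrum of a periodic potential can be decided in time polynomial in $R$, uniformly in $g$.
\end{corollary}
{\it Proof.} The lengths of the gaps tend to zero, so there are finitely many gaps. There is at least one, by Borg's theorem. Apply Theorem \ref{thm_NL} with $K=\Q$, $D=1$ and $\delta=R/2$, and order the roots so that $e_1>e_2>e_3$. Then \eqref{agm} is the formula of Gauss for the real period of $\wp$. Since $AB(B-A)\ge2$, we have $n\le2R$. The Lam\'e potential $2\wp+{\rm const}$ has the band edges $-e_i+{\rm const}$, so the edges $0,1,2$ correspond to $A=1$, $B=2$.

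The test consists of $O(R^2)$ conditions \eqref{cayley} with $N=2R$. As $g\le R/2$, each involves $O(R^2)$ coefficients $c_k$. The derivatives of $v_0$ and $s$ at zero are integers, produced by the quadratic equations \eqref{flow} and \eqref{s}. By the Cauchy estimates, the $m$-th derivative has bit length polynomial in $m$ and $R$. The $c_k$ and the ranks are then found by linear algebra over $\Q$ in polynomial time. $\Box$

\begin{example}\label{ex_hex}\rm
Let $\alpha$ be real with $\sin6\alpha\ne0$. Consider the genus two curve
$$\mu^2={\rm Re}\,(X+\ii Y)^6-(X^2+Y^2)^3\cos6\alpha,$$
where the right-hand side is read as a binary sextic. It is branched at the points $(X:Y)=(\cos\vartheta:\sin\vartheta)$ with $\vartheta=\pm\alpha+k\pi/3$. In the coordinate $\la=\sqrt3\cot(\alpha-\vartheta)$ the finite branch points are
$$\pm1,\qquad\sqrt3\cot(2\alpha+k\pi/3),\quad k=0,1,2.$$
Linear forms in $X,Y$ times $(XdY-YdX)/\mu$ are the holomorphic differentials. Thus the tangent space of $J$ is the $(X,Y)$-plane, and $U$ is proportional to $(\cos\alpha,\sin\alpha)$.

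The symmetries of the hexagonal lattice act on the curve. Their rational linear combinations include a projection onto any line spanned by a lattice vector. If $\sqrt3\tan\alpha\in\Q$, then $\C U$ is such a line, and so it is tangent to an elliptic curve in $J$. We obtain infinitely many Hill curves with rational band edges.

For $\sqrt3\tan\alpha=2$, an affine change gives the spectrum $[0,200]\cup[245,320]\cup[392,\infty)$. Numerical integration gives the generators $0.838$ and $0.579\,\ii$ of $\Pi$, to three decimals. This identifies the integers in \eqref{agm} as $A=5$, $B=32$.
\end{example}

\subsection{Congruences}

Periodicity can also be detected modulo primes. We use a theorem of Bost \cite[Theorem 2.3]{Bo}: a Lie subalgebra of the Lie algebra of an algebraic group over a number field is algebraic if and only if its reduction is closed under $p$-th powers at almost all primes.

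\begin{proposition}\label{prop_cong}
Let the $\la_j$ be integers of a number field $K$. Then $\Lambda$ is periodic if and only if, for all but finitely many primes $p$,
\begin{equation}\label{cong}
\text{the coefficients of }\la^{gp-1},\dots,\la^{gp-g+1}\text{ in }f^{(p-1)/2}\text{ are divisible by }p.
\end{equation}
If $K=\Q$ and $\Lambda$ is periodic, then \eqref{cong} holds for every odd $p$ not dividing the discriminant of $f$.
\end{proposition}
{\it Proof.} Let $p$ be odd and prime to the discriminants of $f$ and $K$. The $p$-th power map on the Lie algebra of the reduction of $J$ is dual to the Cartier operator. Hence it preserves the line of $U$ exactly when the Cartier operator preserves the span of $\la^{j-1}d\la/\mu$, $1\le j\le g-1$. The coefficient of $\la^{g-1}d\la/\mu$ in the image of $\la^{j-1}d\la/\mu$ is, up to sign, the $p$-th root of the coefficient of $\la^{gp-j}$ in $f^{(p-1)/2}$, see \cite{Yu}. The first statement now follows from Bost's theorem and Lemma \ref{lemma_SL}.

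Over $\Q$, an abelian subvariety extends to an abelian subscheme at every odd prime of good reduction \cite[7.5, Theorem 4]{BLR}. The reduction of $U$ then spans the Lie algebra of the reduction of $E$, which is closed under $p$-th powers. $\Box$

\begin{example}\rm
For $f=\la(\la^2-1)(\la^2-4)$ and $p=7$, the coefficient of $\la^{13}$ in $f^3$ is $-15$. After a translation, we see that $[0,1]\cup[2,3]\cup[4,\infty)$ is not the spectrum of any periodic potential.
\end{example}

\section{Isoperiodic deformations and algebraic families}\label{sect_iso}

In this section the branch points are arbitrary complex numbers. An {\it isoperiodic deformation} is a holomorphic family of pairs $(\Lambda,q)$, with $q$ monic of degree $g$, along which all periods of $\omega_q$ are constant. Up to a constant factor, $\omega_q$ is the differential $\Omega$ of \cite{DS}, with arbitrary $a$-periods. The translations $\la\mapsto\la+\beta$ are always isoperiodic. In \cite{DS} they are excluded by the normalization $\la_0=0$.

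We use two theorems of Deligne \cite[4.1.2, 4.2.6]{De} on a family of curves over a smooth algebraic base. First, the monodromy representation on $H^1$ is semisimple. Second, the Hodge components of a monodromy invariant class in $H^1$, or in its tensor powers, are flat. The latter is the theorem of the fixed part.

\subsection{Variation of branch points}

The next lemma is the usual form of the Whitham equations, cf.\ \cite{FFM,GS}. Derivatives in $t$ are taken at fixed $\la$.

\begin{lemma}\label{lemma_whit}
Let $\Lambda$ and $q$ depend holomorphically on $t$, and let the $t$-derivatives of all periods of $\omega_q$ vanish at some point. Then at this point there is a polynomial $m_q$ of degree at most $g+1$ such that
$$\partial_t(q/\mu)=\partial_\la(m_q/\mu),\qquad m_q(\la_j)=-\dot\la_j\,q(\la_j).$$
If $\dot q_g=0$, then $\deg m_q\le g$.
\end{lemma}
{\it Proof.} The differential $\partial_t(q/\mu)\,d\la$ is odd under the hyperelliptic involution and has zero periods. Its poles are at most double and lie at the ramification points. It has no pole at $P_\infty$ if $\dot q_g=0$. Hence its odd primitive has the stated form $m_q/\mu$. Comparing the coefficients of $(\la-\la_j)^{-3/2}$ gives $m_q(\la_j)$. $\Box$

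\medskip
The following rigidity property is related to the rigidity of hyperelliptic curves in abelian varieties \cite{Pi} and to the finiteness theorem for tangential covers \cite{TV}.

\begin{lemma}\label{lemma_rigid}
Let $\Lambda$, $q$ and $h$ depend holomorphically on $t$ near $0$, with $q_g\ne0$ and $h\ne0$. Assume that both $\omega_q$ and $\omega_h$ have constant periods. Then, for small $t$, the set $\{\la_j(t)\}$ is the image of the set $\{\la_j(0)\}$ under an affine map. If $q_g$ is constant, this map is a translation.
\end{lemma}
{\it Proof.} By Lemma \ref{lemma_whit}, the polynomial $m_qh-m_hq$ has degree at most $2g$ and vanishes at the $2g+1$ points $\la_j$. Thus it is zero. With $r=m_q/q=m_h/h$, both functions $\rho=q/\mu$ and $\rho=h/\mu$ satisfy $\partial_t\rho=\partial_\la(r\rho)$. Hence the flow $\varphi_t$ of the equation $d\la/dt=-r$ maps a small open subset of $\cC_0$ to $\cC_t$ and preserves both $\omega_q$ and $\omega_h$. It therefore preserves the meromorphic functions
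$$w_0=\omega_q/\omega_h,\qquad w_{k+1}=dw_k/\omega_h.$$

We claim that the $w_k$ generate the function field of $\cC_t$. Since $w_0$ is not constant, they generate the function field of a curve $\cC'$ covered by $\cC_t$. The differential $\omega_q=w_0\,dw_0/w_1$ is pulled back from $\cC'$. A pole of order $k$ on $\cC'$ gives, at every preimage of ramification index $e$, a pole of order $e(k-1)+1$. As $\omega_q$ has only one pole, of order two, the covering has degree one.

It follows that $\varphi_t^*$ is an isomorphism of function fields, so $\varphi_t$ extends to an isomorphism $\cC_0\to\cC_t$. This isomorphism preserves the pole $P_\infty$, and thus takes $\la$ to $c\la+\beta$. If $q_g$ is constant, comparison of the principal parts of $\omega_q$ gives $c=1$. $\Box$

\subsection{Algebraic families}

\begin{theorem}\label{thm_family}
Let $Z\subset\cS$ be an irreducible algebraic curve which is not contained in an orbit of the affine group. If uncountably many points of $Z$ are periodic, then all points of $Z$ are elliptic.
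\end{theorem}
{\it Proof.} Let $\widetilde Z$ be the universal covering of the normalization of $Z$. Over $\widetilde Z$ we identify the groups $H_1(\cC,\Z)$. A cycle $\Gamma$ is a multiple of $U$ if and only if
\begin{equation}\label{cycle}
\oint_\Gamma\omega_h=0\quad\text{whenever }\deg h\le g-2.
\end{equation}
For each $\Gamma$, these equations hold either on a countable subset of $\widetilde Z$ or identically. Therefore the group of cycles satisfying \eqref{cycle} identically is non-zero. It is invariant under the monodromy, and it embeds in $\Pi(\Lambda)$ for every $\Lambda\in Z$. If its rank is two, the theorem is proved.

Suppose that its rank is one. On a covering of the normalization of degree at most two, a generator $\Gamma$ is invariant. Let $\chi$ be $2\pi\ii$ times the dual class. By Lemma \ref{lemma_class}, $\chi=[\omega_q]$ with $q_g\ne0$. Since $\chi$ is purely imaginary and non-zero, its component of type $(1,0)$ is $[\omega_h]$ with $h\ne0$. This component is flat by the theorem of the fixed part. By Lemma \ref{lemma_rigid}, $Z$ lies in an orbit of the affine group, a contradiction. $\Box$

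\begin{corollary}\label{cor_semi}
Let a real semialgebraic subset of $\cS$ consist of periodic points. Then its non-elliptic points lie in finitely many orbits of the affine group.
\end{corollary}
{\it Proof.} Normalize the points by $\la_0=0$, $\la_1=1$, and decompose the resulting semialgebraic set into finitely many analytic semialgebraic cells. Every point of a cell of positive dimension lies on an analytic semialgebraic arc in this cell. Apply Theorem \ref{thm_family} to the Zariski closure of the arc. $\Box$

\begin{theorem}\label{thm_nocurve}
Let $(\Lambda(t),q(t))$ be an isoperiodic deformation, with arbitrary periods, such that $\Lambda(t)$ is non-constant and stays on an irreducible algebraic curve $Z\subset\cS$. Then $Z$ is an orbit of the translations. In particular, the isoperiodic families of \cite{DS} contain no germ of an algebraic curve.
\end{theorem}
{\it Proof.} Consider the flat classes $\chi$ on $\widetilde Z$ which satisfy \eqref{chi} with $T=1$ identically. By analytic continuation, $[\omega_q]$ is one of them. They form a monodromy invariant affine space which does not contain zero. Its direction is an invariant hyperplane in its linear span. By semisimplicity this hyperplane has an invariant complementary line, and the line meets the affine space in an invariant class $\chi$.

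By Lemma \ref{lemma_class}, $\chi=[\omega_{\tilde q}]$ with $\tilde q$ monic of degree $g$. By \eqref{chi}, the component of $\chi$ of type $(0,1)$ is non-zero. It is flat by the theorem of the fixed part, so its complex conjugate is a flat class $[\omega_h]\ne0$. It remains to apply Lemma \ref{lemma_rigid} to $\tilde q$ and $h$. $\Box$

\subsection{Algebraic independence of the branch points}

We need the Ax--Schanuel theorem in the form of \cite[Theorem 1.3]{BT}, see also \cite{BCFN}. Let a family of curves over a smooth irreducible variety $Y$ be given, and let $V$ be the first cohomology of a base fibre. Assume that the Zariski closure $\mathbf G\subset{\rm Sp}(V)$ of the monodromy group is connected. The parallel transports $H^1(\cC_y,\C)\to V$ form an analytic leaf $\Sigma$, whose Zariski closure $\mathcal P$ is a principal $\mathbf G$-bundle over $Y$. Let $W\subset\mathcal P$ be algebraic, and let $O$ be a component of $W\cap\Sigma$ whose projection is Zariski dense in $Y$. Then
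\begin{equation}\label{AS}
\dim W\ge\dim O+\dim\mathbf G.
\end{equation}

\begin{theorem}\label{thm_dense}
Let $\mathcal X$ be the $(3g+1)$-dimensional variety of pairs $(\Lambda,q)$ with $q$ monic of degree $g$. Consider a point of $\mathcal X$ at which the roots $\xi_1,\dots,\xi_g$ of $q$ are distinct and different from the $\la_j$. Then the nearby pairs with the same periods of $\omega_q$ form a manifold $\mathcal L$ of dimension $g+1$, which is Zariski dense in $\mathcal X$.
\end{theorem}
{\it Proof.} The kernel of the differential of the $2g$ periods has dimension at least $g+1$. By Lemma \ref{lemma_whit}, a vector of this kernel is determined by the polynomial $m_q$, which has degree at most $g$. Hence the period map is a submersion, $\dim\mathcal L=g+1$, and every polynomial of degree at most $g$ occurs as $m_q$. We take $\mathcal L$ small and connected.

Let $Y$ be the smooth locus of the Zariski closure of $\mathcal L$. We move the base point into $\mathcal L\cap Y$, and replace $Y$ by a finite covering so that $\mathbf G$ is connected. Let $\mathfrak g$ be the Lie algebra of $\mathbf G$ and let $\chi=[\omega_q]\in V$. We subdivide the rest of the proof into three parts.

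\paragraph{Part 1: a lower bound for $\dim Y$.} Let $W\subset\mathcal P$ consist of the isomorphisms which take $[\omega_q]$ to $\chi$. This is an algebraic set. Its non-empty fibres over $Y$ are orbits of the stabilizer of $\chi$, so $\dim W\le\dim Y+\dim\mathbf G-\dim\mathfrak g\chi$. The lift of $\mathcal L$ is open in a component of $W\cap\Sigma$. Thus \eqref{AS} gives
$$\dim Y\ge g+1+\dim\mathfrak g\chi,$$
and it suffices to prove that $\mathfrak g\chi=V$.

\paragraph{Part 2: elements of $\mathfrak g$.} A tangent vector to $Y$ defines the Kodaira--Spencer map $V^{1,0}\to V^{0,1}$, which we extend by zero on $V^{0,1}$. This operator annihilates flat tensors of pure Hodge type. By the theorem of the fixed part, it annihilates all $\mathbf G$-invariant tensors. The group $\mathbf G$ is reductive by semisimplicity, so it is the stabilizer of these tensors. Therefore the operator belongs to $\mathfrak g$.

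Take the tangent vector to $\mathcal L$ with $m_q=q/(\la-\xi_k)$, that is, $\dot\la_j=1/(\xi_k-\la_j)$. The Rauch formula, which follows from \eqref{bilinear}, and the residue theorem give
$$\langle\partial_t\omega_h,\omega_{\tilde h}\rangle=\pi\ii\sum_j\dot\la_j\frac{h(\la_j)\tilde h(\la_j)}{f'(\la_j)}=\pi\ii\,\frac{h(\xi_k)\tilde h(\xi_k)}{f(\xi_k)}.$$
Define $w_k\in V^{0,1}$ by $\langle\omega_h,w_k\rangle=h(\xi_k)$. Identify $\mathfrak{sp}(V)$ with ${\rm Sym}^2V$, so that $w^2$ is the operator $z\mapsto\langle z,w\rangle w$. The last formula shows that $w_k^2\in\mathfrak g$. Since $\mathfrak g$ is defined over $\R$, also $\bar w_k^2\in\mathfrak g$. The $2g$ vectors $w_k,\bar w_k$ form a basis of $V$.

\paragraph{Part 3: the orbit of $\chi$.} Join two vectors of this basis by an edge if they are not orthogonal. In particular, $w_k$ is joined to $\bar w_k$. The connected components of this graph span the summands of an orthogonal decomposition $V=\bigoplus_iV_i$.

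The bracket of $w^2$ and $w'w''$ is a non-zero constant times $\langle w,w'\rangle ww''+\langle w,w''\rangle ww'$. By induction on the distance in the graph, $\mathfrak g$ contains the product of any two basis vectors from the same component. Thus $\mathfrak g\supset\bigoplus_i\mathfrak{sp}(V_i)$.

Let $w_k\in V_i$ and $h=q/(\la-\xi_k)$. The class $[\omega_h]$ is orthogonal to all basis vectors except $w_k$, so it lies in $V_i$. By \eqref{bilinear}, $\langle\chi,\omega_h\rangle=2\pi\ii$. Hence $\chi$ has a non-zero component in every $V_i$, and $\mathfrak g\chi=V$. $\Box$

\medskip
For real branch points, let the $a$-cycles encircle the gaps. If the $a$-periods of $\omega_q$ vanish, then $q$ is real and changes sign in every gap. Thus Theorem \ref{thm_dense} applies, and after removing the translations we obtain the following.

\begin{corollary}
Consider the isoperiodic deformation of any Hill curve, with the branch points $0,x_1,\dots,x_g,u_1,\dots,u_g$ as in \cite{DS}. Then the $2g$ functions $u_j(x_1,\dots,x_g)$ and $\xi_j(x_1,\dots,x_g)$ are algebraically independent over $\C(x_1,\dots,x_g)$.
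\end{corollary}

\section{Hill curves of a given period}\label{sect_given}

Elliptic potentials are known to be dense among finite-gap ones, see \cite{CPP} and, for real curves, \cite{MM2,Ab}. The next theorem controls both the period and the field of definition.

\begin{theorem}\label{thm_given}
Let $T>0$ and $g\ge1$. If the lattice $T\Z+\ii T'\Z$ has algebraic invariants $g_2,g_3$ for some $T'>0$, then the Hill curves with algebraic branch points are dense among all Hill curves of genus $g$ with the period $T$. Otherwise, no Hill curve with the period $T$ has all its branch points algebraic. The second case occurs whenever $T$ or $T/\pi$ is algebraic.
\end{theorem}
{\it Proof.} For a Hill curve with algebraic branch points, the $e_i$ are real and algebraic by Lemma \ref{lemma_SL}. Thus $\Pi$ is a rectangular lattice with algebraic invariants. Algebraicity of the invariants passes to commensurable lattices, which proves the second statement. The third follows from Schneider's theorems \cite{Sch}: if the invariants are algebraic, then a non-zero period and its ratio to $\pi$ are transcendental.

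To prove the first statement, start from a Hill curve with the period $T$. Let $q$ and $\tilde q$ be the real monic polynomials of degree $g$ such that $\omega_q$ has zero periods around the gaps and $\omega_{\tilde q}$ has zero periods around the finite bands. The roots of $q$ lie inside the gaps and those of $\tilde q$ lie inside the bands, so $q$ and $\tilde q$ are coprime. Write the periods of $\omega_q$ around the finite bands as $2\pi\ii\kappa$, and those of $\omega_{\tilde q}$ around the gaps as $2\pi\tilde\kappa$, with $\kappa,\tilde\kappa\in\R^g$. A differential with imaginary periods is determined by its principal part. Hence, by Lemma \ref{lemma_class}, a real number $y$ satisfies
$$y\in\Pi\iff y\kappa\in\Z^g,\qquad\ii y\in\Pi\iff y\tilde\kappa\in\Z^g.$$

The functions $(\la_0,\kappa,\tilde\kappa)$ are local coordinates on the real part of $\cS$. Indeed, suppose that their derivatives vanish along a tangent vector. By Lemma \ref{lemma_whit}, the polynomial $m_q\tilde q-m_{\tilde q}q$ has degree at most $2g$ and vanishes at all the $\la_j$, so it is zero. Then $m_q$ is a constant multiple of $q$. Thus all the $\dot\la_j$ are equal, and $\dot\la_0=0$.

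Consequently, arbitrarily close to the initial curve there is a real point $\Lambda$ with the same $\kappa$, with $\la_0\in\Q$ and with $T'\tilde\kappa\in\Q^g$. Its group of periods contains $T$ and is commensurable with $T\Z+\ii T'\Z$. Hence it equals $\Pi_{A,B}$ with algebraic $A,B$. Let $n$ be its degree.

Consider the points of $\cS$ which have this value of $\la_0$ and satisfy ${\rm rank}\,\mathcal H_n(A,B)\le n$. They form an algebraic set defined over $\overline\Q$. By Lemma \ref{lemma_Hankel}, this set contains $\Lambda$, and all its points have the period $T$. On any algebraic curve in this set, the integral cycle $TU$ would be locally constant. By Lemma \ref{lemma_class} we would get an isoperiodic deformation with $\la_0$ fixed, contrary to Theorem \ref{thm_nocurve}. So the set is finite, and $\Lambda$ has algebraic coordinates. $\Box$

\section{Periodic solutions to the KdV and the sine-Gordon equations}\label{sect_pde}

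The finite-gap solutions to the KdV equation are obtained from \eqref{IM} by replacing $z_0$ with $z_0+tU'$ for a constant vector $U'$, see \cite{DMN}. The finite-gap solutions to the sine-Gordon equation $u_{xy}=c\sin u$ are associated with the two ramification points $P_\infty$ and $(\la_0,0)$. After a rescaling of $x$, they have the form
\begin{equation}\label{SG}
e^{\ii u}={\rm const}\cdot\frac{\theta(z+\Delta)\,\theta(z-\Delta)}{\theta(z)^2},\qquad z=xU+yU''+z_0,
\end{equation}
where $\Delta$ is the half-period $(\la_0,0)-P_\infty$ and $U''$ is a constant vector, see \cite{DN,DS}. As usual, $u$ is called periodic if $e^{\ii u}$ is periodic. We allow non-real branch points, which do occur for real solutions of this equation.

\begin{proposition}
The periods in $x$ of a finite-gap solution to the KdV or the sine-Gordon equation with the spectral curve $\cC_\Lambda$ form the group $\Pi(\Lambda)$. If the branch points are algebraic, then Theorem \ref{thm_main} decides whether the solution is periodic in $x$ and gives all its periods. In that case a periodic solution is elliptic in $x$.
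\end{proposition}
{\it Proof.} For the KdV equation, the first statement was proved in Section \ref{sect_pot}. The Abelian function \eqref{SG} is proportional to $F(\la_0)$, since both have the divisor $2(\Theta+\Delta)-2\Theta$, see \cite{Mu}. Thus all elements of $\Pi$ are periods of $e^{\ii u}$. Conversely, \eqref{quad} at $\la=\la_0$ gives $v=\la_0+\psi''/\psi$ with $\psi=e^{\ii u/2}$, so every period of $e^{\ii u}$ is a period of $v$. The rest follows from Theorem \ref{thm_main}. $\Box$

\begin{remark}\label{rem_other}\rm
The first part of the proof of Lemma \ref{lemma_SL} applies to any non-zero constant vector field on $J$ defined over $\overline\Q$. Examples are the time flow of the KdV equation and the sine-Gordon flows in laboratory coordinates. Such a flow is therefore periodic exactly when its direction is the image of the differential of an endomorphism of $J$. The endomorphism ring of a Jacobian can be computed in principle \cite{Lo,CMSV}, so periodicity is decidable for these flows too. The explicit conditions of Theorem \ref{thm_main} are established here only for the flow $U$.
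\end{remark}

\begin{thebibliography}{99}
\bibitem{Ab} S. Abenda, Algebraically closed real geodesics on $n$-dimensional ellipsoids are dense in the parameter space and related to hyperelliptic tangential coverings, arXiv:0705.2112.
\bibitem{BT} B. Bakker, J. Tsimerman, Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture, arXiv:2208.05182.
\bibitem{BES} E. D. Belokolos, V. Z. Enolskii, M. Salerno, Wannier functions for quasi-periodic finite-gap potentials, arXiv:math-ph/0412081.
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax--Schanuel, I, arXiv:2102.03384.
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\it N\'eron Models}, Springer, 1990.
\bibitem{Bo} J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, Publ. Math. IH\'ES 93 (2001), 161--221.
\bibitem{Br} H. W. Braden, Spectral curves are transcendental, arXiv:1812.11093.
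\bibitem{CPP} E. Colombo, G. P. Pirola, E. Previato, Density of elliptic solitons, J. Reine Angew. Math. 451 (1994).
\bibitem{CMSV} E. Costa, N. Mascot, J. Sijsling, J. Voight, Rigorous computation of the endomorphism ring of a Jacobian, Math. Comp. 88 (2019).
\bibitem{De} P. Deligne, Th\'eorie de Hodge, II, Publ. Math. IH\'ES 40 (1971).
\bibitem{DS} V. Dragovi\'c, V. Shramchenko, Deformations of the Hill curves and isoperiodicity in the KdV and the sine-Gordon equations, arXiv:2512.06168.
\bibitem{DMN} B. A. Dubrovin, V. B. Matveev, S. P. Novikov, Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties, Russian Math. Surveys 31 (1976).
\bibitem{DN} B. A. Dubrovin, S. M. Natanzon, Real two-zone solutions of the sine-Gordon equation, Funct. Anal. Appl. 16 (1982).
\bibitem{FFM} H. Flaschka, M. G. Forest, D. W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation, Comm. Pure Appl. Math. 33 (1980).
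\bibitem{GH} P. Griffiths, J. Harris, On Cayley's explicit solution to Poncelet's porism, Enseign. Math. 24 (1978).
\bibitem{GS} P. G. Grinevich, M. U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, Physica D 87 (1995).
\bibitem{IM} A. R. Its, V. B. Matveev, Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation, Theoret. Math. Phys. 23 (1975).
\bibitem{Kr} I. M. Krichever, Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles, Funct. Anal. Appl. 14 (1980).
\bibitem{La} S. Lang, {\it Introduction to Transcendental Numbers}, Addison-Wesley, 1966.
\bibitem{Lo} D. Lombardo, Computing the geometric endomorphism ring of a genus-2 Jacobian, Math. Comp. 88 (2019).
\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR Sbornik 26 (1975).
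\bibitem{MM} H. P. McKean, P. van Moerbeke, The spectrum of Hill's equation, Invent. Math. 30 (1975).
\bibitem{MM2} H. P. McKean, P. van Moerbeke, Hill and Toda curves, Comm. Pure Appl. Math. 33 (1980).
\bibitem{Mei} N. N. Meiman, The theory of one-dimensional Schr\"odinger operators with a periodic potential, J. Math. Phys. 18 (1977).
\bibitem{Mu} D. Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser, 1984.
\bibitem{Pi} G. P. Pirola, Curves on generic Kummer varieties, Duke Math. J. 59 (1989).
\bibitem{Sch} Th. Schneider, {\it Einf\"uhrung in die transzendenten Zahlen}, Springer, 1957.
\bibitem{TV} A. Treibich, J.-L. Verdier, Solitons elliptiques, in {\it The Grothendieck Festschrift III}, Birkh\"auser, 1990.
\bibitem{Yu} N. Yui, On the Jacobian varieties of hyperelliptic curves over fields of characteristic $p>2$, J. Algebra 52 (1978).
\end{thebibliography}

\end{document}
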